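# Stable determination of polygonal conductivities with infinitely many pieces, or in an unknown medium, from the Dirichlet to Neumann map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in any simply connected plane domain, the Dirichlet to Neumann map is bi-Lipschitz on piecewise constant conductivities whose unknown polygonal partition is nondegenerate at the scale of the distance to the boundary. The partition may be infinite, and the constant depends neither on the number of polygons nor on the domain. We also prove Hölder stability for the contrast and the angles of a polygonal inclusion when the medium beyond a homogeneous collar is unknown. Under a distance condition the same holds for its shape, up to a similarity.

## 1. Introduction

This paper deals with the determination of a plane conductivity with unknown polygonal interfaces from the Dirichlet to Neumann map. Uniqueness holds for all bounded measurable conductivities [AP]. Under smoothness bounds, however, stability is at best logarithmic [M], even for inclusions [DR].

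Better estimates are usually obtained by leaving only finitely many unknowns. For a known partition, Lipschitz stability was proved in [AV], with a constant that in general grows exponentially with the number of pieces [R]. For unknown geometry, Beretta and Francini [BF] treated polygons in a homogeneous medium, and Beretta, Francini and Vessella [BFV] treated a polygon in a known layered medium. Later work covers polyhedra [ABFV], unknown contrast [D], finitely many measurements [AAS], [H], and general finite dimensional analytic families, with a Hölder rate [C]. In all these results the whole medium is described by finitely many parameters, and the constants depend on their number. Lipschitz estimates are also known for certain infinite dimensional classes related to polyharmonic functions, see [GHH] and the account in [G, §1.6]. These classes do not describe unknown interfaces.

We remove the finiteness restriction in two ways.

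- Theorem 2.1 allows an arbitrary, possibly infinite, polygonal partition with unknown edges and values. Its nondegeneracy is measured relative to the depth. The Lipschitz constant is independent of the number of pieces and of the domain. This contains the result of [BFV] and covers the general partitions left aside there.
- Theorem 2.4 allows the medium around a polygon to be unknown, rough and infinite dimensional. That medium is in general only logarithmically determined, but the polygon is seen through it with Hölder stability.

That resolution must decrease with depth is a familiar principle, see [AS], [WR]. To our knowledge, neither theorem was previously known.

The proof in [BFV] propagates smallness from a boundary portion near which the two conductivities agree. In our setting there need be no such portion, and no known path to the inclusion. The novelty of our approach is a locality principle (Proposition 3.3). It shows that the operator comparing solutions of the two problems is local, with an error controlled by the data. On polygonal media this operator produces a holomorphic function that can be reflected across the edges, and the reflections force it to be trivial.

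We use the exponentially growing solutions of [AP], Bers's generating pairs, and the distributed shape derivative of [BMPS], [BFV]. The localization by half-planes is modelled on the theory of carriers of analytic functionals. Reflection across sides under a distance condition goes back to [FI]. The passage from an injective derivative to a Lipschitz estimate follows [BV], [B], combined here with a rescaling. Our results are two dimensional and use the whole boundary. The constants come from compactness and are not explicit.

Section 2 contains the assumptions and the main results. Section 3 proves the locality principle. In Section 4 we deform one partition into another. In Section 5 we study the derivative and prove the Lipschitz estimate. Section 6 proves the Hölder estimate.

## 2. Assumptions and main results

We identify $\mathbb R^2$ with $\mathbb C$ and write $\mathbb D$ for the unit disc. Let $\Omega\ne\mathbb C$ be a simply connected domain, possibly unbounded, and let $\rho(z)=\operatorname{dist}(z,\partial\Omega)$. Let $\mathcal E$ be the space of $u\in H^1_{loc}(\Omega)$ with $\nabla u\in L^2(\Omega)$. Let $\mathcal E_0$ be the closure of $C_c^\infty(\Omega)$ in the Dirichlet norm. A Riemann map turns these spaces into $H^1(\mathbb D)$ and $H^1_0(\mathbb D)$.

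For a bounded, uniformly elliptic, symmetric conductivity $\gamma$ and $f\in\mathcal E$, let $u_f\in f+\mathcal E_0$ solve $\operatorname{div}(\gamma\nabla u_f)=0$. Set
$$\langle\Lambda_\gamma f,g\rangle=\int_\Omega\gamma\nabla u_f\cdot\nabla g,\qquad \|\Lambda\|_*=\sup\{|\langle\Lambda f,g\rangle|:\|\nabla f\|_{L^2},\|\nabla g\|_{L^2}\le1\}.$$
These definitions are conformally invariant. On a bounded Lipschitz domain $\|\cdot\|_*$ is equivalent to the usual $H^{1/2}\to H^{-1/2}$ norm. By [AP, Theorem 1], two measurable scalar conductivities, bounded above and below, with the same map $\Lambda$ coincide.

Fix $0<\delta<1/2$. A *$\delta$-fan* is a function $\mathbb C\to[\delta,1/\delta]$ that is constant, or is constant on each of finitely many sectors with a common apex, where:

- each sector has opening at least $\delta$;
- the values on adjacent sectors differ by at least $\delta$;
- if there are exactly two sectors, their opening $\beta$ satisfies $\beta=\pi$ or $|\beta-\pi|\ge\delta$.

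A fan made of two half-planes is *flat*. For any other nonconstant fan the apex is a *vertex*, and two of its rays lie on lines forming an angle at least $\delta/2$.

Let $\mathcal A(\Omega,\delta)$ be the set of $\gamma$ such that
$$\gamma\text{ coincides with a $\delta$-fan in }B(z,\delta\rho(z))\text{ for every }z\in\Omega.\tag{2.1}$$
We write $S$ for the jump set and $V$ for the set of vertices. The components of $S\setminus V$ are the *edges*, and those of $\Omega\setminus S$ are the *cells*. A vertex $v$ is at distance at least $\delta\rho(v)$ from all other vertices. We compare conductivities by
$$d(\gamma^0,\gamma^1)=\sup_{z\in\Omega}\frac1{\rho(z)^2}\int_{B(z,\rho(z)/2)}|\gamma^0-\gamma^1|.$$

For $z\in\Omega$ let $F_z:\mathbb D\to\Omega$ be a Riemann map with $F_z(0)=z$. Let $\mathcal F_{z,M}$ consist of the real and imaginary parts of $(F_z^{-1})^m$, $1\le m\le M$.

**Theorem 2.1.** *There are $C,M,\varepsilon_0$, depending only on $\delta$, with the following properties. For every $\Omega$ and all $\gamma^0,\gamma^1\in\mathcal A(\Omega,\delta)$,*
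$$C^{-1}d(\gamma^0,\gamma^1)\le\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*\le C\,d(\gamma^0,\gamma^1).\tag{2.2}$$
*If $\varepsilon=\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*\le\varepsilon_0$, a homeomorphism $\Phi$ of $\Omega$ maps the vertices, edges and cells of $\gamma^0$ onto those of $\gamma^1$, and*
$$|\Phi(z)-z|\le C\varepsilon\rho(z),\qquad|\gamma^1\circ\Phi-\gamma^0|\le C\varepsilon.\tag{2.3}$$
*Moreover, if the discs $B(z,\rho(z)/4)$, $z\in Z$, cover $\Omega$, then*
$$d(\gamma^0,\gamma^1)\le C\sup_{z\in Z}\ \max_{f,g\in\mathcal F_{z,M}}|\langle(\Lambda_{\gamma^0}-\Lambda_{\gamma^1})f,g\rangle|.\tag{2.4}$$

Thus a bounded number of scalar measurements for each Whitney disc suffices.

**Remark 2.2.** The conductivities of [BFV] belong to $\mathcal A(\Omega,\delta)$, with $\delta$ determined by the a priori data and the conductivities of the layers. The layers may now be unknown. The class also contains layered strips of infinite length with infinitely many polygons. Another example is a shape regular triangulation of a half-plane, with diameters comparable to the depth and with adjacent values differing by a fixed amount. There, infinitely many vertices and values vary independently.

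**Remark 2.3.** The relation between size and depth in (2.1) cannot be dropped. Let $\gamma^0=1+\chi_{\mathcal P}$ in $\mathbb D$, where $\mathcal P$ is a regular $m$-gon inscribed in $\{|z|=s\}$, $s\le1/4$. Let $\gamma^1$ be its rotation by $\pi/m$.

In the normalized Fourier basis, the $(l,l')$ entry of $\Lambda_{\gamma^i}-\Lambda_1$ is $O(s^{|l|+|l'|})$. By symmetry it vanishes unless $m$ divides $l+l'$, and it is independent of $i$ if $l+l'=0$. Hence
$$\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*\le Cms^m,\qquad d(\gamma^0,\gamma^1)\ge cs^2/m^2 .$$
So (2.2) fails even for triangles as $s\to0$. Taking $s=1/4$ shows that its constant is at least $e^{c/\delta}$ for small $\delta$.

We turn to the unknown medium. Fix an open set $G\Subset\Omega$, and a compact set $\mathcal K\subset L^1_{loc}(\Omega)$ of functions with values in $[\delta,1/\delta]$. For example, $\mathcal K$ may be defined by a bound in $BV$ or in $H^s$, $s>0$. A pair $(\gamma,\mathcal P)$ is *admissible* if:

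- $\gamma\in\mathcal K$, and $\mathcal P\subset G$ is a closed simple polygon with $\operatorname{dist}(\mathcal P,\partial G)\ge\delta$;
- in $G$ we have $\gamma=a+(b-a)\chi_{\mathcal P}$ for some constants $a\ne b$;
- $a+(b-a)\chi_{\mathcal P}$ coincides with a $\delta$-fan in every disc of radius $\delta$.

Nothing else is assumed about $\gamma$ outside $G$.

**Theorem 2.4.** *There are $C,\theta,\varepsilon_0>0$, depending only on $\Omega,G,\mathcal K,\delta$, with the following properties. Let $(\gamma^i,\mathcal P^i)$, $i=0,1$, be admissible and let $\varepsilon=\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*\le\varepsilon_0$.*

*(i) The polygons have the same number of vertices. With corresponding cyclic labels, their angles $\beta^i_m$ and their contrasts satisfy*
$$\Big|\frac{b^0}{a^0}-\frac{b^1}{a^1}\Big|+\max_m|\beta^0_m-\beta^1_m|\le C\varepsilon^\theta .$$

*(ii) If $G=B(z_0,R)$ and $\mathcal P^0,\mathcal P^1\subset B(z_0,R/4)$, there is a similarity $\Theta$ such that the Hausdorff distance satisfies*
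$$d_H(\partial\mathcal P^0,\Theta(\partial\mathcal P^1))\le C\varepsilon^\theta .$$

We make no claim of a Hölder estimate for $\Theta-\mathrm{id}$.

## 3. Weighted estimates and locality

In this section $\mathcal K$ is a compact subset of $L^1(\mathbb D)$ consisting of functions with values in $[\delta,1/\delta]$. All constants are uniform for $\gamma\in\mathcal K$. We extend $\gamma$ by $1$ and set
$$\mu=\frac{1-\gamma}{1+\gamma},\qquad\nabla^\perp=(\partial_2,-\partial_1),\qquad\|v\|_\xi=\|e^{-\xi\cdot x}v\|_{L^2(\mathbb D)}.$$

We recall [AP, Theorem 4.2 and Lemma 7.1]. For $k\ne0$ and $|\lambda|=1$, the equation $\bar\partial f=\lambda\mu\overline{\partial f}$ has a unique solution $f_{\lambda\mu}=e^{ikz}(1+O(1/z))$ in $W^{1,p}_{loc}$, for some $p>2$. Moreover $f_{\lambda\mu}=e^{ik\varphi}$, where $\varphi=z+O(1/z)$ is a quasiconformal homeomorphism, conformal outside $\overline{\mathbb D}$. In particular $|\varphi|\le2$ on $\mathbb D$.

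The next lemma is a uniform form of [AP, Theorem 7.2]; compare [CFR].

**Lemma 3.1.** *For each $\xi\in\mathbb R^2$ there are solutions $f_1,f_2\in W^{1,p}_{loc}$ of $\bar\partial f=\mu\overline{\partial f}$ such that, for all $\eta>0$, $c\in\mathbb R^2$ and $x\in\overline{\mathbb D}$,*
$$C_\eta^{-1}e^{-\eta|\xi|}|c|\le e^{-\xi\cdot x}|c_1f_1(x)+c_2f_2(x)|\le C_\eta e^{\eta|\xi|}|c|.$$

*Proof.* For $\xi=0$ take $1$ and $i$. Otherwise let $ik=\bar\xi$, $f_1=f_\mu$ and $f_2=if_{-\mu}$. If $\lambda=c_1+ic_2$ is unimodular, uniqueness gives $c_1f_1+c_2f_2=\lambda f_{\bar\lambda^2\mu}$. So it suffices to show that $\varphi\to z$ on $\overline{\mathbb D}$ as $k\to\infty$, uniformly in $\lambda$ and $\gamma$.

Take sequences $k_j\to\infty$, $\lambda_j$, and $\mu_j\to\mu$ in $L^2$. The inverse maps $\psi_j=\varphi_j^{-1}$ satisfy
$$\bar\partial\psi_j=\nu_je_j\,\partial\psi_j,\qquad e_j(z)=e^{-2i\operatorname{Re}(k_jz)},$$
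where $\nu_j$ is a unimodular constant times $\mu_j\circ\psi_j$. Along a subsequence, $k_j/|k_j|$ converges and $\psi_j$ converges uniformly to a quasiconformal map $\psi$. Since the Jacobians of the $\varphi_j$ are equi-integrable, we may also assume that $\nu_j$ converges in $L^2$.

With $\mathcal B$ the Beurling transform,
$$\bar\partial\psi_j=\sum_{n\ge0}e_j^{n+1}\,\nu_j\mathcal B_{j,n}\nu_j\cdots\mathcal B_{j,1}\nu_j,\qquad\mathcal B_{j,l}=e_j^{-l}\mathcal Be_j^l .$$
The series converges geometrically in $L^2$, uniformly in $j$. Each unitary Fourier multiplier $\mathcal B_{j,l}$ converges strongly to a constant. Thus each term tends weakly to zero by the Riemann–Lebesgue lemma. Hence $\bar\partial\psi=0$ and $\psi=z$. ∎

**Lemma 3.2.** *Let $w\in H^1_0(\mathbb D)$ and $E\in L^2(\mathbb D;\mathbb R^2)$ satisfy $\int(\gamma\nabla w+E)\cdot\nabla\phi=0$ for all $\phi\in H^1(\mathbb D)$. Then*
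$$\|w\|_\xi+\|\nabla w\|_\xi\le C_\eta e^{\eta|\xi|}\|E\|_\xi.\tag{3.1}$$
*Moreover, there are linear operators $R_\xi:L^2(\mathbb D;\mathbb R^2)\to H^1(\mathbb D)/\mathbb R$ such that, for every $E$,*
$$\operatorname{div}(\gamma\nabla R_\xi E)=\operatorname{div}E\ \text{ in }\mathbb D,\qquad\|\nabla R_\xi E\|_\xi\le C_\eta e^{\eta|\xi|}\|E\|_\xi.\tag{3.2}$$

*Proof.* The field $\gamma\nabla w+E$, extended by zero, is divergence free in the plane. So it equals $\nabla^\perp\tilde w$ with $\tilde w\in H^1_0(\mathbb D)$. The function $g=w+i\tilde w$ satisfies $\bar\partial g-\mu\overline{\partial g}=h$ with $|h|\le|E|$.

By Lemma 3.1, $W=\operatorname{Im}(\bar f_1f_2)$ does not vanish on $\overline{\mathbb D}$. Hence $g=af_1+bf_2$ with real $a,b\in H^1_0(\mathbb D)$. Put $\alpha=f_1\bar\partial a+f_2\bar\partial b$ and $\beta=f_1\partial a+f_2\partial b$. Then
$$\alpha=\mu\bar\beta+h,\qquad|\beta|^2-|\alpha|^2=W\det D(a,b).$$
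Since $\int\det D(a,b)=0$, the functions $\alpha$ and $\beta$ have the same norm in $L^2(dx/|W|)$. As $\|\mu\|_\infty<1$, this norm is at most a constant times that of $h$.

Let $L=C_\eta e^{\eta|\xi|}$. Lemma 3.1 gives
$$L^{-2}\le e^{-2\xi\cdot x}|W|\le L^2,\qquad |\alpha|+|\beta|\ge cL^{-1}e^{\xi\cdot x}|D(a,b)|.$$
Therefore $\|D(a,b)\|_{L^2}\le CL^3\|E\|_\xi$, and by Poincaré's inequality $\|w\|_\xi\le CL^4\|E\|_\xi$. Testing the equation with $e^{-2\xi\cdot x}w$ gives $\|\nabla w\|_\xi\le C(\|E\|_\xi+|\xi|\|w\|_\xi)$. Renaming $\eta$, we obtain (3.1).

For (3.2), give $H^1(\mathbb D)/\mathbb R$ the norm $\|\nabla\phi\|_\xi$. For $w\in H^1_0$, the functional $\phi\mapsto\int\gamma\nabla w\cdot\nabla\phi$ has the form $-\int E'\cdot\nabla\phi$, with $\|E'\|_{-\xi}$ equal to its norm. By (3.1) for $-\xi$, this norm is at least $C_\eta^{-1}e^{-\eta|\xi|}\|\nabla w\|_{-\xi}$. So the map from $w$ to this functional is bounded below, and its adjoint has a linear right inverse with the reciprocal bound. Apply this right inverse to $w\mapsto\int E\cdot\nabla w$. ∎

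Let $\mathcal H_\gamma$ denote the space of solutions of $\operatorname{div}(\gamma\nabla u)=0$ in $H^1(\mathbb D)$.

**Proposition 3.3.** *Let $B(z,5r)\subset\mathbb D$.*

*(a) Let $T:\mathcal H_\gamma\to H^1(\mathbb D)$ be linear and let $1\le N\le\infty$. Assume that*
$$\|Tu\|_\xi+\|\nabla Tu\|_\xi\le A_\eta e^{\eta|\xi|}\|\nabla u\|_\xi\qquad\text{for }|\xi|\le N,\ \eta>0.\tag{3.3}$$
*Then*
$$\|Tu\|_{H^1(B(z,r))}\le C\|\nabla u\|_{L^2(B(z,5r))}+Ce^{-rN/2}\|\nabla u\|_{L^2(\mathbb D)}.$$

*(b) If $u\in H^1(B(z,5r))$ is a solution and $n\ge1$, there is $u_n\in\mathcal H_\gamma$, depending linearly on $u$, such that*
$$\|u_n-u\|_{H^1(B(z,r))}\le Ce^{-rn/2}\|\nabla u\|_{L^2},\qquad\|\nabla u_n\|_{L^2(\mathbb D)}\le Ce^{Cn}\|\nabla u\|_{L^2}.$$

*The constants depend only on $r$, $\mathcal K$ and, in (a), on $A_{r/8}$.*

*Proof.* We center all weights at $z$, which does not affect (3.2) and (3.3). We fix $\eta=r/8$ and write $|\cdot|_B$ for the norm of $H^1(B(z,r))$. Note that $T$ annihilates constants.

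Suppose $E$ vanishes outside a set $K$. Consider the convex set
$$C_K=\{e:\ |e|\le1,\ e\cdot(x-z)\ge2r\text{ for }x\in K\}.$$
Let $e\in C_K$, $0\le t\le N$ and $|\xi-te|\le1$. Then $(R_{te}-R_\xi)E$ is a solution. By (3.2), its gradient has $\|\cdot\|_{te}$ norm at most $Ce^{\eta t-2rt}\|E\|_{L^2}$. The weight is at least $e^{-rt}$ on $B(z,r)$, so (3.3) gives
$$|T(R_{te}-R_\xi)E|_B\le Ce^{-3rt/4}\|E\|_{L^2}.$$
We sum this in steps of length at most one along the segments $[0,ne]$ and $[ne,ne']$. For $e,e'\in C_K$ and $n\le N$ we get
$$|T(R_0-R_{ne})E|_B\le C\|E\|_{L^2},\qquad|T(R_{ne}-R_{ne'})E|_B\le Ce^{-rn/2}\|E\|_{L^2}.\tag{3.4}$$

Let $e_1,\dots,e_4$ be the four coordinate directions. The half-planes $\Pi_m=\{e_m\cdot(x-z)>2r\}$ cover the complement of $B(z,3r)$. Partition this complement into sets $K_m\subset\Pi_m$. For $E$ vanishing in $B(z,3r)$ put
$$E^m=E\chi_{K_m},\qquad \tilde R_nE=\sum_mR_{ne_m}E^m .$$
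Choose a smooth partition of unity $\chi_0,\dots,\chi_4$ with $\chi_0=1$ on $B(z,3r)$, $\operatorname{supp}\chi_0\subset B(z,4r)$, and $\operatorname{supp}\chi_l\subset\Pi_l$ for $l\ge1$.

Let $\gamma\nabla u=\nabla^\perp\tilde u$, and normalize $u,\tilde u$ to have mean zero on $B(z,5r)$. Set $E_l=\gamma u\nabla\chi_l-\tilde u\nabla^\perp\chi_l$. Then $\operatorname{div}(\gamma\nabla(\chi_lu))=\operatorname{div}E_l$ and $\sum E_l=0$. Thus
$$v_l=\chi_lu-\tilde R_nE_l$$
are solutions, and their sum is $u$ modulo constants.

For $l=0$ write
$$v_0=(\chi_0u-R_0E_0)+\sum_m(R_0-R_{ne_m})E_0^m .$$
By (3.3) with $\xi=0$ and by (3.4), $|Tv_0|_B\le C\|\nabla u\|_{L^2(B(z,5r))}$.

For $l\ge1$ write
$$v_l=(\chi_lu-R_{ne_l}E_l)+\sum_m(R_{ne_l}-R_{ne_m})E_l^m .$$
The first term is a solution whose gradient has $\|\cdot\|_{ne_l}$ norm at most $Ce^{\eta n-2rn}\|\nabla u\|_{L^2(\mathbb D)}$. To the other terms we apply (3.4) with $K=K_m\cap\Pi_l$. Hence $|Tv_l|_B\le Ce^{-rn/2}\|\nabla u\|_{L^2(\mathbb D)}$. Taking $n=N$, or $n\to\infty$ if $N=\infty$, proves (a).

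For (b), note that $v_0$ involves $u$ only in $B(z,5r)$, and that $\nabla(v_0-u)=-\nabla\tilde R_nE_0$ in $B(z,r)$. Take $u_n=v_0$, with the additive constant that gives $u_n-u$ mean zero on $B(z,r)$, and use (3.2). ∎

## 4. The movement from $\gamma^0$ to $\gamma^1$

In this section constants depend only on $\delta$. Every sequence of $\delta$-fans has a subsequence converging in $L^1_{loc}$ to a $\delta$-fan, with local convergence of the jump sets. Indeed, if the apex stays bounded, all parameters converge along a subsequence. If it escapes to infinity, eventually at most one line of discontinuity meets a given disc.

Call a fan *centered* if it is constant, is flat with its line through $0$, or has its vertex at $0$.

**Lemma 4.1.** *Let $g^0,g^1$ be $\delta$-fans, with $g^0$ centered. If $\tau=\|g^0-g^1\|_{L^1(B(0,4))}$ is small, there is a homeomorphism $\Psi$ of $\mathbb C$ with $\|\Psi-\mathrm{id}\|_{W^{1,\infty}(B(0,4))}\le C\tau$ and with the following properties in $B(0,2)$:*

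- *$x$ is a jump point, or a vertex, of $g^0$ exactly when $\Psi(x)$ is one of $g^1$;*
- *$|g^1\circ\Psi-g^0|\le C\tau$.*

*Proof.* By the compactness just described, for small $\tau$ the two fans have the same type and the same number of sectors in $B(0,3)$, with nearby parameters. Corresponding values are taken on a common set of definite area, so they differ by $O(\tau)$.

Between corresponding segments of discontinuity, and away from the vertex, $|g^0-g^1|\ge\delta/2$. Hence their lines are $O(\tau)$-close. If there is a vertex, the vertex $p$ of $g^1$ is the intersection of two uniformly transversal lines, so $|p|\le C\tau$.

In the three cases we take for $\Psi$ the identity, a rigid motion, or $re^{i\omega}\mapsto p+re^{i\phi(\omega)}$ with $\phi$ piecewise affine. ∎

**Proposition 4.2.** *Let $\gamma^0,\gamma^1\in\mathcal A(\Omega,\delta)$. If $t=d(\gamma^0,\gamma^1)$ is small, there is a homeomorphism $\Phi=\mathrm{id}+U$ of $\Omega$ mapping the vertices, edges and cells of $\gamma^0$ onto those of $\gamma^1$. The function $s=\gamma^1\circ\Phi-\gamma^0$ is constant on each cell of $\gamma^0$, and*
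$$|U|\le Ct\rho,\qquad|DU|\le Ct,\qquad|s|\le Ct.\tag{4.1}$$

*Proof.* Cover $\Omega$, with bounded overlap, by discs $B(z_i,r_i)$ such that $c\rho(z_i)\le r_i\le\delta\rho(z_i)/4$ and $\gamma^0$ is a fan centered at $z_i$ in $B(z_i,4r_i)$. To do so, take first discs centered at the vertices, then smaller discs centered on the remaining parts of the edges, and finally still smaller discs inside the cells.

Let $\chi_i$ be a subordinate partition of unity with $|\nabla\chi_i|\le C/\rho$. Let $\Psi_i$ be the rescaled maps of Lemma 4.1, and put $\Phi=\sum\chi_i\Psi_i$. The bounds on $U$ follow. Extended by zero, $U$ has a small Lipschitz constant in $\mathbb C$. Hence $\Phi$ is a bi-Lipschitz map of $\mathbb C$ that fixes the complement of $\Omega$.

Near a vertex only one $\Psi_i$ is used, so vertices go to vertices. Let $x$ lie on an edge $e$. All the points $\Psi_i(x)$ with $\chi_i(x)\ne0$ lie on the unique edge $e'$ of $\gamma^1$ that runs close to $e$ near $x$. This edge is independent of $x\in e$ by connectedness. As $e'$ is convex, $\Phi(e)\subset e'$.

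The ends of $e$ go to vertices, to $\partial\Omega$ or to infinity, so $\Phi(e)=e'$. Lemma 4.1 shows that every edge of $\gamma^1$ arises in this way, and it gives the bound on $s$. ∎

## 5. The derivative of the Dirichlet to Neumann map

### 5.1. Derivative of the forward map

Let $\Phi=\mathrm{id}+U$ and $s=\gamma^1\circ\Phi-\gamma^0$ satisfy (4.1), with $t$ small. For $f\in\mathcal E$, integration along segments gives
$$\|(f\circ\Phi-f)/\rho\|_{L^2}\le Ct\|\nabla f\|_{L^2}.$$
Hence $f\circ\Phi-f\in\mathcal E_0$. To see this, cut off with functions of the hyperbolic distance, whose gradients are $O(1/\rho)$.

Changing variables, $\Lambda_{\gamma^1}=\Lambda_A$, where
$$A=(\gamma^0+s)(D\Phi)^{-1}(D\Phi)^{-T}\det D\Phi=\gamma^0I+H_{\gamma^0}[s,U]+O(t^2),$$
$$H_\gamma[s,U]=sI+\gamma\big((\operatorname{div}U)I-DU-DU^T\big).$$
Let $u_f,u_g$ be the solutions for $\gamma^0$. Alessandrini's identity and the energy estimate give
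$$\langle(\Lambda_{\gamma^1}-\Lambda_{\gamma^0})f,g\rangle=\int_\Omega H_{\gamma^0}[s,U]\nabla u_f\cdot\nabla u_g+O(t^2)\|\nabla f\|_{L^2}\|\nabla g\|_{L^2}.\tag{5.1}$$
With Proposition 4.2, this proves the second inequality in (2.2) for small $d(\gamma^0,\gamma^1)$. For the remaining values it is trivial.

### 5.2. Injectivity of the derivative

**Proposition 5.1.** *Let $\gamma\in\mathcal A(\Omega,\delta)$. Let $\sigma$ be bounded and constant on each cell. Let $X$ be a Lipschitz vector field with $|X|\le C\rho$, whose normal component $X\cdot\nu$ is affine along each edge. Set $H=H_\gamma[\sigma,X]$. If*
$$\int_\Omega H\nabla u\cdot\nabla v=0\qquad\text{for all solutions }u,v\in\mathcal E,$$
*then $\sigma=0$ and $X\cdot\nu=0$ on every edge.*

*Proof.* **Step 1: the material derivative is a local operator.** For a solution $u\in\mathcal E$, let $Pu\in\mathcal E_0$ solve
$$\operatorname{div}(\gamma\nabla Pu+H\nabla u)=0.\tag{5.2}$$
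Every $\phi\in\mathcal E$ is the sum of a solution and an element of $\mathcal E_0$. So the hypothesis gives
$$\int_\Omega(\gamma\nabla Pu+H\nabla u)\cdot\nabla\phi=0\qquad\text{for all }\phi\in\mathcal E.$$

We pull this identity back by $F_z$, which conjugates $H$ pointwise by a rotation. By (2.1) and Koebe's distortion theorem, the functions $\gamma\circ F_z$, $z\in\Omega$, are bounded in $BV$ on each smaller disc. They therefore lie in one compact subset of $L^1(\mathbb D)$. By (3.1), the pulled back operator satisfies (3.3) with $N=\infty$, uniformly in $z$.

Proposition 3.3(a) and Koebe's theorem now give, for $0<r<1$ and $\rho=\rho(z)$,
$$\rho^{-1}\|Pu\|_{L^2(B(z,cr\rho))}+\|\nabla Pu\|_{L^2(B(z,cr\rho))}\le C_r\|\nabla u\|_{L^2(B(z,r\rho))}.\tag{5.3}$$
Here $c>0$ is absolute and $C_r$ is independent of $z$.

By Proposition 3.3(b), a solution in an open subset of $\Omega$ is locally an $H^1$ limit of global solutions. Hence $P$ extends uniquely to local solutions. The extension commutes with restriction, annihilates constants, and satisfies (5.2) and (5.3), with a smaller $c$. We extend it complex linearly.

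**Step 2: holomorphy in the cells.** In a cell, let $f$ be holomorphic and $u=\operatorname{Re}f$. Regard $X$ as complex valued. Direct differentiation gives
$$\nabla(X\cdot\nabla u)+\big((\operatorname{div}X)I-DX-DX^T\big)\nabla u=\nabla^\perp\operatorname{Im}(Xf').\tag{5.4}$$
Thus, by (5.2), $Qf=Pf-Xf'$ is harmonic. We claim that it is holomorphic when $f$ is a polynomial.

Let $\overline{B(z_0,2s)}$ lie in the cell, and put
$$g(z,\zeta)=\bar\partial_zQ\big(e^{\zeta(\cdot-z_0)}\big)(z).$$
This function is antiholomorphic in $z$ and entire in $\zeta$. By (5.3) and interior estimates, for every $\eta>0$,
$$|g(z,\zeta)|\le C_\eta e^{\operatorname{Re}(\zeta(z-z_0))+\eta|\zeta|},\qquad|z-z_0|\le2s.\tag{5.5}$$
For $|z_1-z_0|\le s$, the function $\omega\mapsto g(z_1+s\bar\omega,\zeta_1-R\omega)$ is holomorphic in $|\omega|\le1$. The logarithm of its modulus is subharmonic. Averaging (5.5) over $|\omega|=1$, with $\eta=s/2$, gives
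$$|g(z_1,\zeta_1)|\le Ce^{2s|\zeta_1|}e^{-sR/2}.\tag{5.6}$$
Letting $R\to\infty$ we get $g=0$. Differentiation in $\zeta$ proves the claim.

Combining the claim with (5.4), we have in each cell
$$\gamma\nabla Pu+H\nabla u=\nabla^\perp\big(\gamma\operatorname{Im}Pf+\sigma\operatorname{Im}f\big),\qquad u=\operatorname{Re}f,\ f\text{ a polynomial}.\tag{5.7}$$

**Step 3: the edges.** Choose rigid coordinates in which a given edge lies on the real axis. Denote the values on its two sides by $\gamma_\pm,\sigma_\pm$. For a polynomial $a$ with real coefficients,
$$u=\operatorname{Re}a,\qquad v=\gamma^{-1}\operatorname{Im}a$$
are solutions across the edge. On each side $Pa=Pu+i\gamma Pv$.

By (5.2), the fields on the left of (5.7) have $H^1$ stream functions across the edge. We apply (5.7) with $f=a$ and with $f=-ia/\gamma_\pm$. This shows that each of
$$\gamma^2Pv+\sigma\operatorname{Im}a,\qquad -Pu-(\sigma/\gamma)\operatorname{Re}a$$
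has a constant jump along a fixed small segment of the edge. The second, with $a(z)=z$, gives
$$\sigma_+/\gamma_+=\sigma_-/\gamma_-.\tag{5.8}$$
The first shows that $Pv$ equals a constant $c(a)$ on the segment, because $\gamma_+^2\ne\gamma_-^2$.

By (5.3) and the trace theorem, $|c(a)|\le C_B\sup_B|a|$ for every small disc $B$ centered on the segment. Take two such discs with disjoint closures. By Runge's theorem and symmetrization, there are real polynomials converging uniformly to $z$ on one disc and to $0$ on the other. Hence $c(z)=0$.

It follows that $P(\mathrm{id})$, defined in each cell, is an $H^1$ function across the edge and is real on it. Consequently
$$Y=P(\mathrm{id})-X\ \text{ is holomorphic in }\Omega\setminus V,\qquad Y\cdot\nu=-X\cdot\nu\ \text{ on the edges}.\tag{5.9}$$

Call $z$ *regular* if $\operatorname{dist}(z,V)\ge\delta\rho(z)/10$. Then $\gamma$ is constant or flat in a disc about $z$ of radius $c(\delta)\rho(z)$. Apply (5.3) to the two solutions $u,v$ with $a=\mathrm{id}$, and use the mean value property. This gives
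$$|Y(z)|\le C\rho(z)\qquad\text{at regular points}.\tag{5.10}$$
Since the vertices are separated, every disc $B(z,\rho(z)/2)$ contains a regular point.

**Step 4: $Y$ vanishes.** Suppose not. We shall use that every neighborhood of a point of $\mathbb C\setminus\Omega$ contains uncountably many such points. This holds because $\Omega$ is simply connected.

We first show that $\Omega$ is invariant under the reflection $\mathsf s$ in the line of any edge $e$. In the coordinates of Step 3, $\operatorname{Im}Y$ is a real affine function $\ell$ on $e$. Hence, near $e$,
$$Y(z)=Y^*(z):=\overline{Y(\bar z)}+2i\ell(z).$$
The function $Y^*$ is holomorphic in $\mathsf s(\Omega\setminus V)$. The identity persists, off a discrete set, in the component $O$ of $\Omega\cap\mathsf s(\Omega)$ that contains $e$.

Assume $O\ne\mathsf s(\Omega)$. Then $\Gamma=\partial O\cap\mathsf s(\Omega)$ is a nonempty subset of $\partial\Omega$. It is uncountable. Otherwise $\mathsf s(\Omega)\setminus\Gamma$ would be connected, hence equal to $O$, and $\mathsf s(\Omega)\setminus\Omega$ would be countable and nonempty.

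Each point of $\Gamma$ is a limit of points $z_n\in O$. For large $n$ the disc $B(z_n,\rho(z_n)/2)$ lies in $O$, so the point is also a limit of regular points of $O$. By (5.10), $Y^*$ vanishes on $\Gamma\setminus\mathsf s(V)$. Thus $Y^*\equiv0$ and $Y\equiv0$, a contradiction. Therefore $\mathsf s(\Omega)\subset\Omega$, and so $\mathsf s(\Omega)=\Omega$.

Composing two reflections, we see that each vertex is the center of a rotation preserving $\Omega$, with angle bounded away from $2\pi\mathbb Z$. Suppose vertices accumulate at $\zeta\in\partial\Omega$. A subsequence of these rotations then converges to a nontrivial rotation about $\zeta$ that preserves $\Omega$. The closed group of rigid motions preserving $\Omega$ is thus not discrete, so it contains a one-parameter subgroup. Hence $\Omega$ is a disc, a strip or a half-plane. None of these is invariant under a nontrivial rotation about a boundary point.

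So any $\zeta\in\partial\Omega$ has a neighborhood without vertices, and all points of $\Omega$ near $\zeta$ are regular. By (5.10), the extension of $Y$ by zero is continuous near $\zeta$. By Radó's theorem it is holomorphic there. It has uncountably many zeros, so $Y\equiv0$. This contradiction proves that $Y$ vanishes.

**Step 5: conclusion.** By (5.9), $X$ is tangent to the edges. By continuity it vanishes at the vertices. By (5.8) and the connectedness of $\Omega\setminus V$, we have $\sigma=c_0\gamma$ for a constant $c_0$.

The flow $\Phi_t$ of $X$ preserves $\gamma$, and $(D\Phi_t-I)/t\to DX$ weakly-$*$ as $t\to0$. Formula (5.1) with $\gamma^1=\gamma^0=\gamma$ gives $\int H_\gamma[0,X]\nabla u\cdot\nabla u=0$. The hypothesis then reads $c_0\int\gamma|\nabla u|^2=0$, so $c_0=0$. ∎

### 5.3. Lipschitz stability estimate

We complete the proof of Theorem 2.1. Inequality (2.4) implies the first inequality in (2.2), and then Proposition 4.2 gives (2.3). So it remains to prove (2.4).

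If (2.4) fails, there are $\Omega_j$, $Z_j$ and $\gamma^0_j,\gamma^1_j$, with $t_j=d(\gamma_j^0,\gamma_j^1)>0$, for which the supremum in (2.4) with $M=j$ is at most $t_j/j$. By a covering argument, restricting the supremum defining $d$ to $Z_j$ changes it by at most an absolute factor. After a similarity we may therefore assume
$$0\in Z_j,\qquad\rho_j(0)=1,\qquad\int_{B(0,1/2)}|\gamma_j^0-\gamma_j^1|\ge ct_j.\tag{5.11}$$

We pass to subsequences freely. The Riemann maps $F_j$ centered at $0$ converge locally uniformly to a univalent map $F$. Let $\Omega=F(\mathbb D)$. By Carathéodory's kernel theorem, $\rho_j\to\rho$ in $\Omega$.

By the compactness of fans, $\gamma_j^i\to\gamma^i\in\mathcal A(\Omega,\delta)$ in $L^1_{loc}(\Omega)$. Also $\gamma^i_j\circ F_j\to\gamma^i\circ F$ in $L^1(\mathbb D)$. Hence the pulled back solutions with fixed trigonometric boundary values converge strongly in $H^1(\mathbb D)$.

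Suppose first that $t_j\ge c>0$. In the limit $\Lambda_{\gamma^0}=\Lambda_{\gamma^1}$, so $\gamma^0=\gamma^1$ by [AP]. This contradicts (5.11).

Suppose next that $t_j\to0$, and write $\gamma=\gamma^0$. Take $U_j,s_j$ from Proposition 4.2. By (4.1) we may assume that:

- $U_j/t_j\to X$ locally uniformly, with $X$ Lipschitz and $|X|\le C\rho$;
- $DU_j/t_j\to DX$ weakly-$*$;
- $s_j/t_j\to\sigma$ almost everywhere, with $\sigma$ bounded and constant on the cells of $\gamma$.

Each edge of $\gamma_j^0$ is mapped into a line that is locally $O(t_j)$-close to it. So, locally along that edge, $U_j\cdot\nu_j$ is affine up to $O(t_j^2)$. Hence $X\cdot\nu$ is affine on the edges of $\gamma$.

Pull (5.1) back to $\mathbb D$ and divide by $t_j$. The matrices converge weakly-$*$ and the solutions converge strongly. Thus
$$\int_\Omega H_\gamma[\sigma,X]\nabla u\cdot\nabla v=0$$
for the solutions corresponding to trigonometric polynomials, and by density for all solutions. Proposition 5.1 gives $\sigma=0$ and $X\cdot\nu=0$.

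Finally, the area swept by the edges under $\mathrm{id}+\lambda U_j$, $0\le\lambda\le1$, is at most $|U_j\cdot\nu_j|+Ct_j^2$ per unit length. Denoting by $S_j$ the jump set of $\gamma_j^0$, we obtain
$$\int_{B(0,1/2)}|\gamma_j^0-\gamma_j^1|\le C\int_{S_j\cap B(0,3/4)}\big(|U_j\cdot\nu_j|+t_j^2\big)\,d\ell+C\int_{B(0,3/4)}|s_j|=o(t_j).$$
This contradicts (5.11) and proves Theorem 2.1. ∎

## 6. Hölder stability estimate in an unknown medium

We prove Theorem 2.4. Arguing by contradiction, it suffices to show that every sequence of admissible pairs with $0<\varepsilon\to0$ has a subsequence along which the estimates hold for some $C$ and $\theta>0$. We suppress the index of the sequence.

By compactness and [AP], we may assume that $\gamma^0$ and $\gamma^1$ converge almost everywhere to the same limit. By Lemma 4.1, the two polygons eventually have the same number of vertices, and they converge, vertex by vertex, to one simple polygon $\mathcal P$. Let $V$ be its set of vertices.

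A sequence of functions is *bounded* if it is bounded in $H^1_{loc}$. It is *negligible* if each point has a neighborhood on which its $H^1$ norm is $O(\varepsilon^\theta)$ for some $\theta>0$. We write $\approx$ for equality up to a negligible sequence, also for numbers.

A bounded sequence is *almost holomorphic* if it locally differs from a holomorphic sequence by a negligible one. Such sequences patch by a partition of unity. Subtracting a Cauchy transform, we can choose one holomorphic representative on any relatively compact set. The three circles theorem gives an identity principle: an almost holomorphic sequence on a connected open set is negligible if it is negligible on a nonempty open subset.

**Step 1: an almost local operator.** For a global $\gamma^0$-solution $u$, let $Ju$ be the $\gamma^1$-solution with the same boundary values. Then $w=Ju-u\in\mathcal E_0$, and for all $\phi\in\mathcal E$,
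$$\int\big(\gamma^1\nabla w+(\gamma^1-\gamma^0)\nabla u\big)\cdot\nabla\phi=\langle(\Lambda_{\gamma^1}-\Lambda_{\gamma^0})u,\phi\rangle=\int E'\cdot\nabla\phi,$$
where $\|E'\|_{L^2}\le\varepsilon\|\nabla u\|_{L^2}$.

Pull this back by a fixed Riemann map. Then $\|E'\|_\xi\le\varepsilon e^{2|\xi|}\|\nabla u\|_\xi$. By (3.1) for $\gamma^1$, the operator $J-I$ satisfies (3.3) with $N=\frac12\log(1/\varepsilon)$. Thus, for $z\in\overline G$ and small $r$,
$$\|Ju\|_{H^1(B(z,cr))}\le C_r\|u\|_{H^1(B(z,r))}+C_r\varepsilon^{\theta_r}\|\nabla u\|_{L^2(\Omega)}.\tag{6.1}$$

For a solution $u$ in a small disc $B$ put $J_Bu=Ju_n$, where $u_n$ is given by Proposition 3.3(b) and $n=\kappa\log(1/\varepsilon)$. For $\kappa=\kappa(B)$ small, (6.1) has the following consequences on a smaller concentric disc.

- The norm of $J_Bu$ is at most $C\|u\|_{H^1(B)}$.
- Decreasing $\kappa$ changes $J_Bu$ by $O(\varepsilon^\theta)\|u\|_{H^1(B)}$, for some $\theta>0$.
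- If $B'$ is contained in that smaller disc, then near the center of $B'$,
$$J_Bu-J_{B'}u=O(\varepsilon^{\theta'})\|u\|_{H^1(B)}\qquad\text{for some }\theta'>0.\tag{6.2}$$

To obtain (6.2), decrease both values of $\kappa$ and apply (6.1) at the scale of $B'$ to the difference of the two approximants.

Hence a bounded sequence $u$ of local $\gamma^0$-solutions has a bounded image $Ju$, well defined up to a negligible sequence. Locally it is represented by exact $\gamma^1$-solutions.

Moreover, $Ju-u\to0$ weakly in $H^1_{loc}$. Indeed, for fixed $m$, (6.1) gives $J_Bu-Ju_m=O(e^{-cm})+o(1)$. Also $Ju_m-u_m\to0$ weakly, since the two conductivities have the same almost everywhere limit.

**Step 2: holomorphy.** Let $B\Subset G\setminus\partial\mathcal P$ have center $z_*$, and put
$$g(z,\zeta)=\bar\partial_zJ_B\big(e^{\zeta(\cdot-z_*)}\big)(z).$$
By (6.2) and the bound for $J_{B'}$, estimate (5.5) holds near $z_*$ with an additional term $C_\eta\varepsilon^{\theta_\eta}e^{C|\zeta|}$. This term is absorbed for $|\zeta|\le\kappa'\log(1/\varepsilon)$, with $\kappa'$ small.

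The argument for (5.6), with $R=\kappa'\log(1/\varepsilon)-1$, gives $g\approx0$ uniformly for $|\zeta|\le1$. Differentiating at $\zeta=0$, we find that $J(\mathrm{id})$ is almost holomorphic in $G\setminus\partial\mathcal P$.

**Step 3: the sides.** Fix an interior point of a side of $\mathcal P$. Choose coordinates $\zeta^i=e^{-i\alpha^i}(z-p^i)$, with a common limit, in which the corresponding side of $\mathcal P^i$ is real. Write $\gamma^i_+=b^i$ and $\gamma^i_-=a^i$, with $+$ denoting the inner side.

A solution $u$ across a flat interface can be written as $\operatorname{Re}A+\gamma^{-1}\operatorname{Im}A^\sharp$, where $A,A^\sharp$ are holomorphic and real on the axis. This follows by reflecting $\gamma_+u(\zeta)+\gamma_-u(\bar\zeta)$ evenly and $u(\zeta)-u(\bar\zeta)$ oddly. We can therefore write
$$J(\operatorname{Re}\zeta^0)\approx\operatorname{Re}A_1+\frac{\operatorname{Im}A_2}{\gamma^1},\qquad J\Big(\frac{\operatorname{Im}\zeta^0}{\gamma^0}\Big)\approx\operatorname{Re}A_3+\frac{\operatorname{Im}A_4}{\gamma^1}.$$
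The $A_l$ are bounded holomorphic functions of $\zeta^1$, real on the axis. By Step 1, $A_1'\to1$ and $A_4'\to1$.

On each side, $J\zeta^0$ is the first expression plus $i\gamma^0_\pm$ times the second. Put $q_\pm=\gamma^0_\pm/\gamma^1_\pm$. By Step 2,
$$A_1'-q_\pm A_4'-i\big(A_2'/\gamma^1_\pm+\gamma^0_\pm A_3'\big)\approx0 .$$
By the identity principle this holds in a full disc, for both signs. Comparing it with its reflection in the axis gives
$$A_1'\approx q_\pm A_4',\qquad A_2'\approx-\gamma_\pm^0\gamma_\pm^1A_3'.$$

The first relations give $q_+\approx q_-$, which is the estimate for the contrast. The products $\gamma_+^0\gamma_+^1$ and $\gamma_-^0\gamma_-^1$ have different limits, so $A_2'\approx A_3'\approx0$. With the real number $v=A_3(0)$ we obtain, on the two sides,
$$J(\mathrm{id})\approx p^0+e^{i\alpha^0}\big(A_1(\zeta^1)+i\gamma^0_\pm v\big).\tag{6.3}$$

Thus $\partial J(\mathrm{id})$, computed from the local harmonic representatives, extends across the side as $e^{i(\alpha^0-\alpha^1)}A_1'$. It is almost holomorphic in $G\setminus V$ and tends to $1$. Let $h$ be its principal logarithm.

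For the $m$-th side let $\vartheta_m=\alpha_m^0-\alpha_m^1$, and let $\mathsf s_m$ be the reflection in the line of that side of $\mathcal P^1$. Near an interior point of the side,
$$h-\overline{h\circ\mathsf s_m}\approx2i\vartheta_m.\tag{6.4}$$

**Step 4: the angles.** Take the circle of radius $\delta/2$ about a vertex of $\mathcal P^1$. By the identity principle, (6.4) holds in an annulus around this circle, for both sides meeting at the vertex. Both reflections preserve the circle. Averaging over it, we find that the mean of $\operatorname{Im}h$ is $\approx\vartheta_m$ for both sides.

Hence all the $\vartheta_m$ agree up to negligible errors. This proves (i).

**Step 5: the shape.** Assume the hypotheses of (ii), and let $\mathsf r_m=\lim\mathsf s_m$. Identity (6.4) holds throughout the connected set
$$(G\cap\mathsf r_mG)\setminus(V\cup\mathsf r_mV).$$
Moreover $\mathsf r_mV\subset\overline{B(z_0,3R/4)}\subset G$.

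Let $\Sigma$ be the set of vertices to which $h$ has no almost holomorphic extension. By (6.4), $\Sigma$ is invariant under every $\mathsf r_m$. If it were nonempty, its barycenter would lie on the lines of all the sides, which is impossible. So $h$ is almost holomorphic in $G$.

Now (6.4) and Step 4 give $\operatorname{Im}h\approx\vartheta_1$ on all of $\partial\mathcal P^1$. By the maximum principle and the identity principle, $h$ is constant in $G$ up to a negligible sequence. Therefore there are constants $\lambda\to1$ and $c_\pm$ such that
$$J(\mathrm{id})\approx\lambda z+c_+\ \text{ inside }\mathcal P,\qquad J(\mathrm{id})\approx\lambda z+c_-\ \text{ in }G\setminus\mathcal P .$$

Compare this with (6.3), writing $v_m$ for the number $v$ of the $m$-th side. For each $m$,
$$c_+-c_-\approx ie^{i\alpha^0_m}(b^0-a^0)v_m .$$
So $c_+-c_-$ is normal to every side, up to a negligible error. Consecutive sides are uniformly transversal. Hence $c_+\approx c_-$, and $v_m\approx0$ for all $m$.

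Since $A_1$ is real on the axis, (6.3) now shows that $\Theta(z)=\lambda z+c_+$ maps a segment of definite length in each side of $\mathcal P^1$ to within negligible distance of the corresponding line of $\mathcal P^0$. The vertices are transversal intersections of consecutive lines, so they also correspond up to negligible errors. This proves (ii) and completes the proof of Theorem 2.4. ∎
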